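# A fixed SOS degree for Majority Is Stablest and the Khot–Vishnoi Max-Cut instances

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the degree of "Sum of Squares" (SOS) proofs that the Khot–Vishnoi instances of Max-Cut have no large cuts. O'Donnell and Zhou showed that constant degree certifies their optimum to within a factor .952. De, Mossel, and Neeman improved the factor to $1-\delta$ for every $\delta>0$, with a degree that depends on $\delta$. We remove this dependence: for each value of the noise parameter, one fixed degree certifies the optimum to within a factor $1-o(1)$. The key ingredient is an SOS proof of the Majority Is Stablest Theorem (for negative correlations) whose degree is independent of the error. It comes from a fixed-degree argument, with no error term, for a spherical form of Borell's inequality.

## 1 Introduction

In the Max-Cut problem we are given a weighted graph and must split its vertices in two so that as much weight as possible crosses the split. A large cut is its own certificate. To certify that there is *no* large cut one can use the SOS proof system, whose degree-$d$ proofs are the dual solutions of a semidefinite program (SDP) of size $|V|^{O(d)}$. Degree 2 gives the Goemans–Williamson bound [8], which is always within a factor .878 of the optimum.

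**The KV instances.** Khot and Vishnoi (KV) [11] constructed graphs on which triangle inequalities do not improve this factor. The graphs have a noise parameter, which we write as $-\rho$ with $0<\rho<1$. Their optimum is $\arccos(-\rho)/\pi\pm o(1)$, while the SDP value is close to $(1+\rho)/2$. The gap survives superconstantly many rounds of the Sherali–Adams hierarchy [10]. This paper asks whether some *single* level of the SOS hierarchy closes it completely.

### 1.1 History

**SOS upper bounds.** The optimum of the KV instances is bounded using the Majority Is Stablest Theorem [9, 16], which rests on Borell's inequality [4]. Barak et al. [2] gave a constant-degree SOS analysis of the underlying Unique-Games instances, along with an SOS invariance principle between distributions on the cube. O'Donnell and Zhou [18] then certified the Max-Cut optimum to within a factor .952 for $\rho\approx.689$, and .931 in general.

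The best previous result is due to De, Mossel, and Neeman [6]. For every $\rho$ and $\delta>0$, they certify the bound $\arccos(-\rho)/\pi+\delta$ in some degree $d(\delta,\rho)$. Both [18] and [6] approximate a non-polynomial function by polynomials, so their degrees grow as $\delta\to0$. This leaves open whether every fixed level has a constant-factor gap on these instances. (For general graphs, a recent preprint [19] proves that beating .878 is NP-hard.)

**Spheres.** Sphere graphs were introduced to this subject by Feige and Schechtman [7]. Triangle inequalities analyze them well [3], and prove Borell's inequality exactly when $\rho=\cos(\pi/m)$ [12]. Rearrangement [1] shows that hemispheres are extremal for monotone kernels. We need pairs of points at one *exact* angle. For this kernel hemispheres are usually not extremal on $S^2$ [5], though they are approximately extremal in high dimensions [15].

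**Finite convergence.** In finite-dimensional polynomial optimization, second-order conditions at the optimizers make the SOS hierarchy exact at a finite level [14, 17]. Our strategy is modeled on that local-to-global principle. Those theorems do not apply here, since we have infinitely many variables and a continuum of optimizers.

### 1.2 Our contributions: an outline of this work

Our main result is proved in Section 8.

**Theorem.** *For every $\rho\in(0,1)$ there is a $d$ such that the degree-$d$ SOS relaxation for the KV Max-Cut instances with parameter $-\rho$ is within a factor $1-o(1)$ of the optimum. If $\rho=\cos(\pi/m)$ for an integer $m\ge3$, one may take $d=36$.*

The explicit case includes $\rho=1/\sqrt2$, where the basic SDP is off by a factor $.8787$. The theorem follows from the next one, proved in Section 7.

**Theorem.** *For every $\rho\in(0,1)$, the Majority Is Stablest Theorem with correlation $-\rho$ and error $\delta$ has an SOS proof whose degree does not depend on $\delta$.*

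For general $\rho$ we give no explicit bound on the degree. We also do not control it as $\rho\to0$, so the question of [18] about a constant-degree proof of the Central Limit Theorem remains open.

**A guide to the SOS proofs.** We work mostly with pseudo-expectations. Section 3 turns low-influence pseudo-expectations on the cube into pseudo-expectations for functions on a sphere, losing a constant factor in degree and nothing in accuracy. It then suffices to prove that hemispheres are most stable on one sphere of fixed dimension.

No error is allowed in this step, so every estimate must vanish on every hemisphere. Near a hemisphere, we encode the latitude at which $f$ changes sign along each meridian by a signed measure that is *linear* in $f$. This gives low-degree access to arbitrary smooth functions of the boundary, and hence to a second-variation argument (Sections 6.1–6.3). Far from hemispheres the inequality is strict, and polynomial approximation is harmless. Section 6.4 glues the two regimes together.

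## 2 The SOS proof system and pseudo-expectations

**Definition 2.1.** Let $A=\{q_i\ge0\}\cup\{r_j=0\}$. We write $A\vdash_d p\ge0$ if $p=\sigma_0+\sum\sigma_iq_i+\sum s_jr_j$, where the $\sigma_i$ are SOS and every summand has degree at most $d$. The case $p=-1$ is a *refutation*.

We use two standard facts; see [13]. A univariate polynomial that is nonnegative on $[-1,1]$ has the form $\sigma+\sigma'(1-y^2)$ with $\sigma,\sigma'$ SOS. By Putinar's theorem [20], a polynomial that is strictly positive on $\{u:|u|^2\le1,\ \ell_1(u)\ge0,\dots,\ell_k(u)\ge0\}$ has the form $\sigma+\sigma'(1-|u|^2)+\sum\sigma_i\ell_i$. Also, for $M=y_1\cdots y_k$,

$$1\pm M=\tfrac12(1\pm M)^2+\tfrac12(1-M^2),\qquad 1-M^2=\sum_i(1-y_i^2)(y_1\cdots y_{i-1})^2.\tag{1}$$

**The cube.** Take an indeterminate $f(x)$ for each $x\in\{-1,1\}^N$. As usual, $f^{=k}$ is the degree-$k$ Fourier part, $\mathbf{Stab}_\rho[f]=\sum_k\rho^k\|f^{=k}\|^2$, and $\mathbf{Inf}_i^{\le k}[f]=\sum_{S\ni i,|S|\le k}\hat f(S)^2$. Let

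$$A_N=\{1-f(x)^2\ge0:\forall x\}\cup\{(1-f(x)^2)(1-f(x')^2)\ge0:\forall x,x'\}.$$

A degree-$d$ *pseudo-expectation* ($d$ even) is a linear functional $\tilde{\mathbf E}$ with $\tilde{\mathbf E}1=1$ that is nonnegative on every $p$ with $A_N\vdash_dp\ge0$.

**Fact 2.2.** *If $\deg p\le d$ and $A_N\nvdash_dp\ge0$, then some degree-$d$ pseudo-expectation has $\tilde{\mathbf E}p\le0$.*

*Proof.* Separate $p$ from the convex cone of provable polynomials by a nonzero functional. By (1) and Cauchy–Schwarz, its value on each monomial is bounded by its value on 1. So it can be normalized. ∎

**The sphere.** Let $\mathbb S=S^{n-1}$ with its uniform probability measure, and take an indeterminate $f(x)$ for each $x\in\mathbb S$. A *polynomial* is now a finite sum of integrals $\int f(x_1)\cdots f(x_k)\,dm$ against finite signed measures. Its *mass* is the sum of their total variations. Put $v(x)=1-f(x)^2$.

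**Definition 2.3.** An *admissible functional* of degree $d$ is a linear functional $L$ on polynomials of degree at most $d$, given by continuous moment functions $L(f(x_1)\cdots f(x_k))$, with $L(1)=1$ and

$$L(p^2)\ge0,\qquad L(v(x)p^2)\ge0,\qquad L(v(x)v(x')p^2)\ge0$$

whenever the degrees allow.

Only products of *two* constraints are granted. This is what the cube will supply, since any two correlated Gaussians can be imitated by bits, but three in general cannot.

## 3 An SOS invariance principle

**Theorem 3.1.** *Fix $n$, $d$, and $\lambda\in(0,1)$. For $\nu=1,2,\dots$ let $\tilde{\mathbf E}_\nu$ be a pseudo-expectation of degree $4(d+1)$ for $A_{N_\nu}$. Suppose that for every $k$,*

$$\tilde{\mathbf E}_\nu\sum_i\mathbf{Inf}_i^{\le k}[f]^2\to0,\qquad\tilde{\mathbf E}_\nu\|f^{=k}\|^2\to W_k.$$

*Then there is an admissible $L$ of degree $d$ on $S^{n-1}$ with $L(f(x)f(x'))=\sum_k\lambda^{2k}W_k(x\cdot x')^k$.*

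*Proof.* A *model* is a distribution on $\mathbb R^n$ with mean zero, identity covariance, and finite moments. Let $M$ be an $N_\nu\times n$ matrix with independent rows from a model. Put $F_k(x)=\lambda^kf^{=k}(Mx)$, using the multilinear extension. For a polynomial $P$ of degree at most $2(d+1)$ in the symbols $F_k(x)$, let $L_\nu(P)=\tilde{\mathbf E}_\nu\mathbf E_MP$. Write $\|p\|_\nu=L_\nu(p^2)^{1/2}$.

*Moments.* Write $f^{=k}$ as a symmetric tensor $U_k$ that vanishes on diagonals, so $\|U_k\|^2=\|f^{=k}\|^2/k!$. The moment–cumulant formula gives

$$\mathbf E_M\prod_jf^{=k_j}(Mx_j)=\sum_\pi c_\pi t_\pi.$$

Here $\pi$ ranges over partitions of the tensor slots, $c_\pi$ is a product of joint cumulants of one row, and $t_\pi$ contracts the tensors using one index per block. Only partitions with no singleton, and with no block meeting a tensor twice, contribute.

Merge the tensors two at a time, summing over an index once no other tensor uses it. By Cauchy–Schwarz, which is an SOS inequality, merging $U$ and $U'$ gives a tensor of squared norm at most $\|U\|^2\|U'\|^2$. If they share an index $i$ with a third tensor, the bound improves to $\sum_i\|U[i]\|^2\|U'[i]\|^2$. So $t_\pi^2\le\prod_j\|U_{k_j}\|^2$ has an SOS proof. If $\pi$ has a block of size at least 3, two of the factors may be replaced by $\sum_i\mathbf{Inf}_i^{\le k}[f]^2$, where $k=\max k_j$.

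Since $A_N\vdash_2\|f^{=k}\|^2\le1$, every $\tilde{\mathbf E}_\nu t_\pi$ is bounded, and it tends to 0 unless all blocks are pairs. The coefficient of a pairing does not depend on the model. Hence, along a fixed ultrafilter, $L_\nu$ has a limit $L_\infty$ that is the same for all models.

Next, fix $p$ of degree at most $d$ and expand $L_\nu(F_k(x)^2p^2)$. All but boundedly many blocks pair the two copies of $U_k$, and have cumulant 1. So there are at most $k!\,\mathrm{poly}(k)$ partitions, each contributing $O(\lambda^{2k}/k!)$. Thus in any fixed model,

$$\|F_k(x)p\|_\nu\le\mathrm{poly}(k)\lambda^k\quad\text{uniformly in }\nu.\tag{2}$$

*Operators.* Complete the polynomials of degree at most $d+1$ under the inner product $L_\infty(pq)$. Let $\mathcal H_j$ be the closure of those of degree at most $j$. By (2) we may define $\mathsf F_xp=\sum_kF_k(x)p$ for $\deg p\le d$.

Given $x,x'$, choose a model in which the inner products of a row with $x$ and $x'$ are bits of correlation $x\cdot x'$, and the row is Gaussian orthogonally to $x,x'$. In this model $F(x)=\sum_kF_k(x)$ is a convex combination of values of $f$. So $1-F(x)^2$ is a nonnegative combination of constraints plus an SOS, and likewise for $x'$. Therefore

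$$\|F(x)q\|_\nu\le\|q\|_\nu,\qquad L_\nu\big((1-F(x)^2)(1-F(x')^2)p^2\big)\ge0.$$

By (2), the first inequality makes $\mathsf F_x$ a contraction $\mathcal H_j\to\mathcal H_{j+1}$ for $j\le d$. It also gives $\|F(x)F(x')p\|_\nu\to\|\mathsf F_x\mathsf F_{x'}p\|$: first truncate the series for $F(x')p$, using that $F(x)$ is a contraction, and then truncate the series for $F(x)$. The second inequality thus becomes

$$\|p\|^2-\|\mathsf F_xp\|^2-\|\mathsf F_{x'}p\|^2+\|\mathsf F_x\mathsf F_{x'}p\|^2\ge0.$$

The operators are symmetric. They commute on $\mathcal H_{d-2}$, because $\langle\mathsf F_{x'}p,\mathsf F_xq\rangle=\sum_{k,l}L_\infty(F_k(x')F_l(x)pq)$ is symmetric in $x,x'$.

Define $L(f(x_1)\cdots f(x_m))=\langle1,\mathsf F_{x_1}\cdots\mathsf F_{x_m}1\rangle$. The second moments are as claimed. Replacing a point $x$ by $x'$ changes any moment by at most $\|(\mathsf F_x-\mathsf F_{x'})1\|$, which tends to 0 as $x'\to x$. So the moments are continuous, and the inequalities above show that $L$ is admissible. ∎

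## 4 Hemispheres

Fix $\rho\in(0,1)$. Let $\mathrm T_s$ average a function on $\mathbb S$ over the points at inner product $s$, and set

$$K=\tfrac12(\mathrm T_\rho-\mathrm T_{-\rho}),\qquad\Phi(f)=\tfrac2\pi\arcsin\rho-\langle f,Kf\rangle.$$

A *hemisphere* is a function $h_a(x)=\mathrm{sgn}(a\cdot x)$. Every hemisphere has $\Phi=0$. Constants in this section depend only on $\rho$, and $n$ is assumed large.

On $S^{m-1}$, the eigenvalue of $\mathrm T_s$ on degree-$j$ harmonics is $P_j(s)=\mathbf E(s+i\sqrt{1-s^2}\,\xi)^j$, where $\xi$ is a coordinate of a random point of $S^{m-2}$.

**Fact 4.1.** *For $|s|\le(1+\rho)/2$ and large $m$, the function $P_j$ and its first two derivatives are $O((j+1)^{-10})$. As $m\to\infty$, $P_j(s)\to s^j$ uniformly in $j$. For complex $|s|\le1$ we have $|P_j(s)|\le3^j$.*

*Proof.* In the real range, $|s+i\sqrt{1-s^2}\xi|^2\le1-c(1-\xi^2)$. The density of $\xi$ is proportional to $(1-\xi^2)^{(m-4)/2}$. So $\mathbf E(1-c(1-\xi^2))^{j/2}$ is $O_m(j^{-(m-2)/2})$ and decreases with $m$. Two derivatives cost a factor $O(j^2)$. The other claims follow from this and the formula. ∎

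Given a pole $a$, write $x\in\mathbb S$ as a positive multiple of $\omega+(t/\sqrt n)a$, with $\omega$ on the equator $\Omega\cong S^{n-2}$. We call $t$ the *latitude*. The uniform measure is $\varphi(t)\,dt\,d\omega$. Let $\varphi_\pm(t,t')$ be the joint density of the latitudes of two random points at inner product $\pm\rho$, and let $\varphi_0=\varphi_\pm(0,0)$. Let $K'$ be the analogue of $K$ on $\Omega$, and let $\Pi_j$ project onto degree-$j$ harmonics on $\Omega$. Write $e_t=e(\cdot,t)$.

**Fact 4.2.**

*(a) If $e,e'$ are supported on $|t|\le1$, then*

$$\langle e,Ke'\rangle=\sum_j\iint A_j(t,t')\langle\Pi_je_t,\Pi_je'_{t'}\rangle\,dt\,dt',\qquad\sum_jA_j(0,0)\Pi_j=\varphi_0K'.$$

*The function $A_j$ and its derivatives of order at most 2 are $O((j+1)^{-10})$. On a fixed complex neighborhood of the origin, $A_j$ is analytic and $O(3^j)$.*

*(b) $Kh_a=\psi(t)$, where $\psi$ is odd, nondecreasing, and smooth near 0. We have $\psi(t)\ge c\min(t,1)$ for $t\ge0$, and $\varphi(t)\psi(t)=2\rho\varphi_0t+O(t^2)$.*

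*(c) $\mathrm T_{\pm\rho}\mathbf 1_{|t|\le\tau}\le C\tau$ pointwise, for $\tau\le1$.*

*(d) $K'$ has eigenvalue $\rho$ on linear functions. Its other eigenvalues are at most $\rho-\gamma$, where $\gamma=(\rho-\rho^3)/2$.*

*Proof.* Given the two latitudes, $(\omega,\omega')$ is a uniform pair at inner product $s_\pm=\pm\rho\sqrt{(1+t^2/n)(1+t'^2/n)}-tt'/n$. Hence $A_j=\frac12(\varphi_+P_j(s_+)-\varphi_-P_j(s_-))$. The pair $(u,u')=(a\cdot x,a\cdot x')$ has density proportional to

$$\Big(1-\frac{u^2+u'^2\mp2\rho uu'}{1-\rho^2}\Big)^{(n-4)/2}.$$

So $\varphi_\pm$ converges to a Gaussian density, locally uniformly in complex $t,t'$. Now (a) and (d) follow from Fact 4.1.

Given $x$, we have $u'=\pm\rho u+\sqrt{(1-\rho^2)(1-u^2)}\,\xi$, with $\xi$ a coordinate on $S^{n-2}$. Thus $\psi(t)=\Pr[|\sqrt n\xi|<\rho t/\sqrt{1-\rho^2}]$ for $t\ge0$. If $q$ is the density of $\sqrt n\xi$, then $\varphi_0=\varphi(0)q(0)/\sqrt{1-\rho^2}$. This gives (b). Finally, $u'$ can be near 0 only if $1-u^2$ is bounded below, and $q$ is bounded. This gives (c). ∎

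We also need the following statement about ordinary functions. Its proof is deferred to Appendix A.

**Theorem 4.3.** *For all large $n$, every $f:\mathbb S\to[-1,1]$ that is not a hemisphere (up to null sets) has $\Phi(f)>0$.*

From here through Section 6.4, we fix an $n$ for which this section applies. Constants may now depend on $n$.

## 5 A few SOS preliminaries on the sphere

Call a polynomial *plain* if it is an ordinary polynomial in finitely many forms $\langle f,\beta\rangle$ with $\beta$ smooth. A *multiplier* is a finite sum of terms $q^2r$, where $q,r$ are plain and $r$ is strictly positive on the unit ball of $L^2(\mathbb S)$. Multipliers are closed under sums and products.

Let $\bar v=\int v(x)\,dx$. If $u$ lists the coordinates of the projection $Pf$ of $f$ onto a finite-dimensional space, then $1-|u|^2=\bar v+\|f-Pf\|^2$. So by Putinar's theorem, every multiplier has the form

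$$w=\sigma+\sigma'\bar v,\qquad\sigma,\sigma'\text{ integrals of squares.}\tag{3}$$

Let $L$ be admissible of large degree $d$. Put $L_w=L(w\,\cdot)$ and $Z=L(\bar v^2)$. We write $o(Z)$ for a quantity bounded by $\epsilon_dZ$, where $\epsilon_d\to0$ as $d\to\infty$. The rate may depend on $w$ and on other fixed data, but not on $L$.

**Definition 5.1.** $P\succeq Q$ means that $L_w(P-Q)\ge-o(Z)$ for every multiplier $w$.

Such inequalities may be added, and may be multiplied by multipliers. The constants $c,C$ below never depend on $w$.

By (3), for large $d$ we have, with no error,

$$L_w(p^2)\ge0,\qquad L_w\big(q(f(x))p^2\big)\ge0\quad\text{if }q\ge0\text{ on }[-1,1].\tag{4}$$

Thus polynomials of bounded degree are vectors in a Hilbert space with inner product $L_w(pq)$, and Cauchy–Schwarz and operator-norm bounds apply to them. By (1) and (4),

$$L_w(q^2p^2)\le\mathrm{mass}(q)^2L_w(p^2).\tag{5}$$

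Longer products of constraints hold up to a small error.

**Lemma 5.2.** *Let $x_1,\dots,x_k$ be random points. Suppose each $x_i$, and each pair $(x_i,x_j)$ except possibly $(x_1,x_2)$, has bounded density. Let $q_i\in\{1+y,1-y,1-y^2\}$, and let $p$ be a polynomial of bounded degree and mass; these may also be random. Then*

$$\mathbf E\Big[p^2\prod_iq_i(f(x_i))\Big]\succeq0.$$

*The $o(Z)$ term depends only on $w$, $k$, and the stated bounds.*

*Proof.* By (3), the multiplier can be absorbed into $p$ and one more factor $v(z)$, with $z$ an independent uniform point. So assume $w=1$.

Fix an integer $m$ and let $a(y)=y^{2m}(1-y^2)$. The polynomial $1-y^2-a=(1-y^2)^2(1+y^2+\dots+y^{2m-2})$ is SOS. So by (1), each $q_i$ is an SOS plus $a$ or $a/2$. Expand the product, writing $a_i=a(f(x_i))$.

Terms with at most two factors $a_i$ are nonnegative under $L$. Any other term is $a_ja_ia_{i'}R$, where we may take $j\notin\{1,2\}$. Here $R$ is $p^2$ times boundedly many univariate polynomials, each bounded by 2 on $[-1,1]$. By telescoping, $C-R^2$ is an integral of terms $p'^2$ and $v(x)p'^2$, with $C$ independent of $m$. Now

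$$2a_ja_ia_{i'}R=a_j(a_i+a_{i'}R)^2-a_ja_i^2-a_ja_{i'}^2R^2,$$

so $2L(a_ja_ia_{i'}R)\ge-L(a_ja_i^2)-CL(a_ja_{i'}^2)$ for large $d$.

Since $a^2\le(1-y^2)/m$ on $[-1,1]$, we have $L(a_ja_i^2)\le L(v(x_j)v(x_i))/m$. The right side is nonnegative and $(x_j,x_i)$ has bounded density, so its expectation is $O(Z/m)$. The same holds for $i'$. Let $m$ grow slowly with $d$. ∎

**Lemma 5.3.** *If a plain polynomial $q$ is strictly positive on all $f:\mathbb S\to[-1,1]$, then $q\succeq0$.*

*Proof.* Write $q$ in terms of coordinates $u$ as above. The vectors $u$ that come from such $f$ form a compact convex set, cut out by the inequalities $\|\beta\|_1-\langle f,\beta\rangle\ge0$. Finitely many of these, with $|u|\le1$, already force $q>0$. Each is a nonnegative combination of terms $1\pm f(x)$. Apply Putinar's theorem and (4). ∎

## 6 An SOS proof of Borell's inequality on the sphere

**Theorem 6.1.** *(Fixed-degree form of Borell's inequality.) For every $\rho\in(0,1)$ there are $n$ and $d$ such that every admissible $L$ of degree $d$ on $S^{n-1}$ has $L(\Phi)\ge0$. If $\rho=\cos(\pi/m)$ with $m\ge3$, one may take $d=6$.*

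### 6.1 A calculus on meridians

Fix a pole $a$, put $h=h_a$, and let $\kappa>0$ be small. In Sections 6.1 and 6.2, the constants $C$ do not depend on $\kappa$. Use the rescaled latitude $y=t/\kappa$, and call $\{|y|\le1\}$ the *strip*. Let $g$ equal $f$ on the strip and $h$ outside it. For smooth $F$ define

$$\mu_\omega(F)=\frac{F(1)+F(-1)}2-\frac12\int_{-1}^1F'(y)f(\omega,y)\,dy.$$

If $f(\omega,y)=\mathrm{sgn}(y-b)$ with $|b|\le1$, this equals $F(b)$. Put $m_\omega(y,y')=(1+f(\omega,y))(1-f(\omega,y'))$. Hoeffding's covariance formula holds as a polynomial identity:

$$\mu_\omega(FG)-\mu_\omega(F)\mu_\omega(G)=\frac14\iint_{-1<y<y'<1}\big(F'(y)G'(y')+F'(y')G'(y)\big)m_\omega(y,y').\tag{6}$$

To check it, assume $F(1)=G(1)=0$ and substitute $F(y)=-\int_y^1F'$, and likewise for $G$. Define

$$b(\omega)=\mu_\omega(y),\qquad V_\omega=\mu_\omega(y^2)-b(\omega)^2=\tfrac12\iint m_\omega,\qquad V=\int V_\omega\,d\omega,\qquad X=V+\|b-\Pi_1b\|^2.$$

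Lemma 5.2 gives $V\succeq0$. Fix a multiplier $w$ and write $\mathcal X$ for $L_w(X)+o(Z)$. The $o(Z)$ term will be uniform in all functions and indices below.

Let $\omega$ have bounded density, and let $y<y'$ be uniform. Let $M$ be a monomial of bounded degree whose points are independent of $(\omega,y,y')$ and each have bounded density. Let $\theta$ be a random real weight with $|\theta|\le B$. Then

$$\big|L_w\,\mathbf E[\theta\,m_\omega(y,y')M]\big|\le CB\,\mathcal X.\tag{7}$$

Indeed, write $B\pm\theta M=(B-|\theta|)+|\theta|(1\pm\mathrm{sgn}(\theta)M)$, expand by (1), multiply by $m_\omega$, and apply Lemma 5.2.

We next introduce a stand-in for the unknown tilt of the hemisphere. Choose $\omega_1,\dots,\omega_{n-1}$ independently and uniformly from small caps around an orthonormal basis of $a^\perp$. For $y_1,\dots,y_{n-1}\in[-1,1]$, let $\alpha\in a^\perp$ solve $\alpha\cdot\omega_i=y_i$. With small enough caps, $|\alpha|\le\Lambda:=2\sqrt n$. Put

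$$h^\alpha=\mathrm{sgn}(y-\alpha\cdot\omega),\qquad\Delta=y-\alpha\cdot\omega.$$

Each $h^\alpha$ is a hemisphere. For a smooth function $H(y,y_1,\dots,y_{n-1})$, which may also depend on $\omega$ and the $\omega_i$, let

$$\mu[H]=(\mu_\omega\otimes\mu_{\omega_1}\otimes\dots\otimes\mu_{\omega_{n-1}})(H).$$

This is a polynomial of degree at most $n$, and $\mu[1]=1$. Let $\|H\|$ be the supremum of the $C^n$ norms of $H$. Any free occurrences of $\omega,\omega_i$ are averaged as the last operation before applying $L_w$.

**Lemma 6.2.**

*(a) For real or Hilbert-space-valued $H,H'$, we have $|L_w(\mu[\langle H,H'\rangle]-\langle\mu[H],\mu[H']\rangle)|\le C\|H\|\|H'\|\mathcal X$.*

*(b) For real $H$, we have $|L_w\mu[H\Delta^2]|\le C\|H\|\mathcal X$ and $L_w(\mu[H\Delta]^2)\le C\|H\|^2\mathcal X$.*

*(c) For $F$ on $[-\Lambda,\Lambda]$, we have $L_w\big((\mu_\omega(F)-\mu[F(\alpha\cdot\omega)])^2\big)\le C\|F\|_{C^{n+1}}^2\mathcal X$.*

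*Proof.* (a) Apply the $n$ functionals one at a time. The difference telescopes into $n$ terms. Each is a covariance (6) on one meridian, with the other functionals applied inside or outside it. These involve only the other, independent, meridians, and differentiate at most once in each variable. So (7) applies.

(b) Let $b^\perp=b-\Pi_1b$. Then $\mu[\Delta]=b^\perp(\omega)-\tilde\alpha\cdot\omega$, where $\tilde\alpha\cdot\omega_i=b^\perp(\omega_i)$. So $L_w(\mu[\Delta]^2)\le C\mathcal X$, and (a) gives $|L_w\mu[\Delta^2]|\le C\mathcal X$.

Now assume $\|H\|\le1$. Applying (a) with both functions equal to $\sqrt{2\pm H}\,\Delta$ gives $L_w\mu[(2\pm H)\Delta^2]\ge-C\mathcal X$. This proves the first bound. For the second, (a) gives $L_w(\mu[H\Delta]^2)\le L_w\mu[H^2\Delta^2]+C\mathcal X$.

(c) Apply (b) to the divided difference $H=(F(y)-F(\alpha\cdot\omega))/\Delta$. ∎

Part (c) loses about $n$ derivatives, which is more than $K$ gains. For high harmonics we need a loss whose exponent does not depend on $n$. Let $\mathsf C_k(y)=\cos(k\arccos(y/\Lambda))$ be the Chebyshev polynomials on $[-\Lambda,\Lambda]$, and put $u_k(\omega)=\mu_\omega(\mathsf C_k)$.

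**Lemma 6.3.** *If $1\le k<j$, then $L_w\|\Pi_ju_k\|^2\le Ck^6\mathcal X$.*

*Proof.* Let $\ell=\Pi_1b$. The polynomial $\ell(\omega)$ has mass at most $\Lambda$ and is linear in $\omega$. Put $\epsilon_k=\mu_\omega((y-\ell)\mathsf C_k)$ and $\mathsf S_k=\sin(k\arccos(y/\Lambda))$. Since $\mathsf C_k^2+\mathsf S_k^2=1$, the sum $\epsilon_k^2+\mu_\omega((y-\ell)\mathsf S_k)^2$ differs from

$$\mu_\omega((y-\ell)^2)=V_\omega+(b-\ell)^2$$

by two covariances (6). On $[-1,1]$, the derivatives of $\mathsf C_k,\mathsf S_k$ are $O(k)$. So (7) gives $L_w\|\epsilon_k\|^2\le C(k+1)^2\mathcal X$. The Chebyshev recurrence reads

$$u_0=1,\qquad u_1=(\ell+\epsilon_0)/\Lambda,\qquad u_{k+1}+u_{k-1}=2(\ell u_k+\epsilon_k)/\Lambda.$$

Let $\mathcal H$ be the Hilbert space of polynomials of degree at most 1 under $L_w$. Let $M_\omega$ be multiplication by $\ell(\omega)/\Lambda$, followed by projection to $\mathcal H$. It is linear in $\omega$, and is a self-adjoint contraction by (5).

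Every $u_k(\omega)$ lies in $\mathcal H$, so we may project the recurrence to $\mathcal H$ and solve it. This gives

$$u_k=\mathsf C_k(\Lambda M_\omega)1+\sum_{i<k}O(1)\,\mathsf U_{k-1-i}(M_\omega)\tilde\epsilon_i.$$

Here $\tilde\epsilon_i$ is the projection of $\epsilon_i$, and the $\mathsf U_i$ are Chebyshev polynomials of the second kind, so $\|\mathsf U_i(M_\omega)\|\le i+1$. The first term has degree at most $k$ in $\omega$, so $\Pi_j$ kills it. The sum has norm at most $Ck^3\sqrt{\mathcal X}$ in $L^2(\Omega;\mathcal H)$. ∎

### 6.2 Inside the strip

**Proposition 6.4.** *If $\kappa$ is small enough, then $\Phi(g)\succeq2\kappa^2\varphi_0\gamma X$.*

*Proof.* For every $\alpha$ we have $\Phi(h^\alpha)=0$, and hence

$$\Phi(g)=2\langle Kh^\alpha,h^\alpha-g\rangle-\langle g-h^\alpha,K(g-h^\alpha)\rangle.\tag{23}$$

We apply $L_w\mu[\cdot]$ to both sides; $\mu[\cdot]$ leaves the left side unchanged. We will use

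$$\int F'(y)(h^\alpha-g)(\omega,y)\,dy=2\big(\mu_\omega(F)-F(\alpha\cdot\omega)\big).\tag{8}$$

*The linear term.* Near the equator, $\varphi\cdot Kh^\alpha$ is a smooth function of $(\kappa y,\kappa\alpha,\omega)$ that vanishes when $\Delta=0$. By Fact 4.2(b), it equals $\kappa\Delta(2\rho\varphi_0+\kappa H_0)$ with $\|H_0\|\le C$. Its primitive in $y$, starting from $\alpha\cdot\omega$, is $\kappa\Delta^2(\rho\varphi_0+\kappa H)$ with $\|H\|\le C$. Let $b_\alpha(\omega)=b(\omega)-\alpha\cdot\omega$. By (8) and Lemma 6.2(b), the linear term contributes

$$4\kappa^2L_w\mu[\Delta^2(\rho\varphi_0+\kappa H)]=4\kappa^2\rho\varphi_0L_w\big(V+\mu[\|b_\alpha\|^2]\big)+O(\kappa^3\mathcal X).\tag{9}$$

*The quadratic term.* On $[-\Lambda,\Lambda]^2$, expand

$$\int_0^y\!\!\int_0^{y'}\big(A_j(\kappa s,\kappa s')-A_j(0,0)\big)\,ds'\,ds=\sum_{k,l}a_{jkl}\mathsf C_k(y)\mathsf C_l(y').$$

Fact 4.2(a) bounds the left side by $C\kappa(j+1)^{-10}$ on the real square. For small $\kappa$, it also bounds it by $C\kappa3^j$ on the product of the Bernstein ellipses of parameter 10. Thus

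$$|a_{jkl}|\le C\kappa\min\{(j+1)^{-10},\ 3^j10^{-k-l}\}.\tag{10}$$

Put $\xi_k=u_k-\mathsf C_k(\alpha\cdot\omega)$. By Fact 4.2(a) and (8),

$$\langle g-h^\alpha,K(g-h^\alpha)\rangle=4\kappa^2\varphi_0\langle b_\alpha,K'b_\alpha\rangle+4\kappa^2\sum_j\sum_{k,l\ge1}a_{jkl}\langle\Pi_j\xi_k,\Pi_j\xi_l\rangle.$$

We may apply $L_w\mu[\cdot]$ term by term. Indeed, by (10), the part of the series that does not involve $\alpha$ converges absolutely in Hilbert space, and the rest converges geometrically together with its $\alpha$-derivatives.

If $k,l<j$, then $\Pi_j\xi_k=\Pi_ju_k$ and $\Pi_j\xi_l=\Pi_ju_l$. So Lemma 6.3 gives

$$|L_w\mu[\langle\Pi_j\xi_k,\Pi_j\xi_l\rangle]|\le Cj^6\mathcal X.$$

In general, $\mu[\langle\Pi_j\xi_k,\Pi_j\xi_l\rangle]$ equals $\langle\Pi_j\mu[\xi_k],\Pi_j\mu[\xi_l]\rangle$ plus the covariance of $\Pi_j\mathsf C_k(\alpha\cdot\omega)$ and $\Pi_j\mathsf C_l(\alpha\cdot\omega)$. By Lemma 6.2(c) and (a), its value under $L_w$ is at most $C(kl)^C\mathcal X$ in magnitude.

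Use the first bound in (10) when $k,l<j$, and the second otherwise. The series then contributes at most

$$C\kappa^3\mathcal X\Big(\sum_jj^8(j+1)^{-10}+\sum_j\sum_{\max(k,l)\ge j}3^j10^{-k-l}(kl)^C\Big)=O(\kappa^3\mathcal X).$$

Combining this with (9),

$$L_w\Phi(g)=4\kappa^2\varphi_0L_w\big(\rho V+\mu[\langle b_\alpha,(\rho-K')b_\alpha\rangle]\big)+O(\kappa^3\mathcal X).$$

By Fact 4.2(d), $\rho-K'$ kills linear functions and is at least $\gamma$ on their orthogonal complement. So the inner product does not depend on $\alpha$, and it is at least $\gamma\|b-\Pi_1b\|^2$ under $L_w$. Take $\kappa$ small. ∎

### 6.3 Outside the strip

Split $f-h=e_{\rm nar}+e_{\rm mid}+e_{\rm out}$ according to whether $|t|\le\kappa^2$, $\kappa^2<|t|\le\kappa$, or $|t|>\kappa$. Let $\chi(t)\in[0,1]$ be smooth, equal to 0 for $|t|\le\kappa^2/4$ and to 1 for $|t|\ge\kappa^2/3$. Define

$$E=\int_{|t|>\kappa}(1-hf),\qquad E'=\int_{|t|>\kappa^2}(1-hf),\qquad D=\int\chi\,(1-hf),\qquad Y=X+E.$$

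Note that $D$ is plain, and that it vanishes on all hemispheres sufficiently close to $h$. We have

$$\Phi(f)=\Phi(g)-2\langle Kh,e_{\rm out}\rangle-2\langle Ke_{\rm nar},e_{\rm out}\rangle-\langle2e_{\rm mid}+e_{\rm out},Ke_{\rm out}\rangle.$$

By Fact 4.2(b), $-2\langle Kh,e_{\rm out}\rangle\succeq c\kappa E$. Each product of two values of $1-hf$ lies between 0 and twice either factor. So Lemma 5.2 and Fact 4.2(c) give $2\langle Ke_{\rm nar},e_{\rm out}\rangle\preceq C\kappa^2E$. We now fix $\kappa$ small, and let constants depend on it. Together with Proposition 6.4, we get

$$\Phi\succeq cY-\langle2e_{\rm mid}+e_{\rm out},Ke_{\rm out}\rangle.\tag{11}$$

**Lemma 6.5.**

*(a) If a plain $p$ vanishes on all hemispheres, then $p^2\preceq C_pY$.*

*(b) $\bar v^2\preceq CY$.*

*(c) $E'\preceq C(Y+D^2)$.*

*Proof.* We first claim that for smooth $\beta$ on $\mathbb S$ and smooth $H(\alpha)$,

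$$\mu[H\langle f-h^\alpha,\beta\rangle]^2\preceq C_{\beta,H}Y.\tag{12}$$

By (8), the contribution of $g-h^\alpha$ has the form $\int\mu[H'\Delta]\,d\omega$ with $H'$ smooth, so Lemma 6.2(b) bounds its square. The contribution of $e_{\rm out}$ is $\mu[H]\langle e_{\rm out},\beta\rangle$. By (5), its square is $\preceq C\|e_{\rm out}\|^2\preceq2CE$.

(a) Since $p(h^\alpha)=0$, we have $p(f)=\mu[p(f)-p(h^\alpha)]$. Telescoping each monomial writes this as a finite sum of terms $q(f)\,\mu[H\langle f-h^\alpha,\beta\rangle]$, with $q$ plain and $H$ smooth. Apply (5) and (12).

(b) Outside the strip, use $v^2\le2(1-hf)$ on $[-1,1]$. Inside it, let $f,f'$ be the values at latitudes $y<y'$ on one meridian, and let $v,v'$ be the corresponding constraints. Then

$$4m_\omega-vv'=2(1+f)^2(1-f')+v(1-f')^2.$$

Hence $\int(\int_{-1}^1\varphi\,v\,dy)^2d\omega\preceq CV$, by (4) and Lemma 5.2. Finish with Cauchy–Schwarz.

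(c) Choose a smooth even $F$ that vanishes for $|y|\le\kappa/2$, with $(F^2)'\ge0$ for $y\ge0$ and $(F^2)'\ge1$ for $y\ge\kappa$. Then $\mu_\omega(F^2)=\frac12\int|(F^2)'|(1-hf)\,dy$. So by Lemma 6.2(a) and (c),

$$E'\preceq E+C\int\mu_\omega(F^2)\,d\omega\preceq CY+C\int\mu[F(\alpha\cdot\omega)]^2\,d\omega.$$

The smooth function $D(h^\alpha)$ is positive for $|\alpha|>\kappa/3$. Hence $F(\alpha\cdot\omega)=H(\alpha,\omega)D(h^\alpha)$ with $H$ smooth. Finally $D(h^\alpha)=D+\langle f-h^\alpha,\chi h\rangle$, so (5) and (12) finish the proof. ∎

**Proposition 6.6.** *There is a $c>0$ such that for every $\epsilon>0$,*

$$\Phi\succeq cY-\epsilon D^2-C_\epsilon D^4.$$

*Proof.* Let $K_J$ be the part of $K$ on harmonics of degree at most $J$. It has a bounded kernel, and $\eta=\|K-K_J\|$ tends to 0 as $J\to\infty$. The operator-norm bound for $K-K_J$ and Lemma 5.2 for $K_J$ give

$$\langle2e_{\rm mid}+e_{\rm out},Ke_{\rm out}\rangle\preceq C\eta E'+C_JE'D.$$

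By (4), $C_JE'D\preceq\eta E'+C_J'E'D^2\preceq\eta E'+C_J'D^3$. Use Lemma 6.5(c), with $J$ so large that the $E'$ terms cost at most half of the $cY$ in (11), plus $\epsilon D^2/2$. Then use $C_J'D^3\preceq\epsilon D^2/2+C_\epsilon D^4$. ∎

### 6.4 From local to global

*Proof of Theorem 6.1 for general $\rho$.* Write $D_a$ for the polynomial $D$ with pole $a$. There is an angle $\theta>0$ such that $D_a(h_{a'})=0$ whenever $a'$ is within $\theta$ of $a$. If $a,a'$ are farther apart, the wedge $\{h_a=1,h_{a'}=-1\}$ contains a cap of fixed radius. Choose smooth probability densities $\beta_1,\dots,\beta_m$ such that every cap of this radius contains the support of one of them. For $s\in\{-1,1\}^m$ let

$$w_s=\prod_i\frac{1+s_i\langle f,\beta_i\rangle}2,\qquad\text{so that }\sum_sw_s=1.$$

If $w_s$ is nonzero on two hemispheres, their poles are within $\theta$. Let $D_s=D_a$ for some $a$ with $w_s(h_a)\ne0$, or for an arbitrary $a$ if there is none. Then $p_s=w_sD_s$ vanishes on *every* hemisphere. Put $G=\sum_sp_s^2$. Proposition 6.6 and Lemma 6.5(a),(b) give, for all $s$ and $\epsilon$,

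$$\Phi\succeq c(G+\bar v^2)-\epsilon D_s^2-C_\epsilon D_s^4.\tag{13}$$

We claim that $\sum_sw_s^4r_s=1$ for some plain $r_s$ that are strictly positive on the unit ball. Expanding $(\sum w_s)^{3\cdot2^m+1}$ gives such an identity with coefficients $r_s^0$ that need not be positive. The polynomial $Q=\sum w_s^4$ is everywhere positive. Let $r$ be a plain polynomial that approximates $1/Q$ closely on the ball, and take $r_s=r+r_s^0(1-Qr)$.

Multiply (13) by the multiplier $w_s^4r_s$ and sum over $s$. We have $w_s^4r_sD_s^2\preceq Cp_s^2$ and $w_s^4r_sD_s^4\preceq CG^2$. Taking $\epsilon$ small and renaming constants,

$$\Phi\succeq c(G+\bar v^2)-CG^2.\tag{14}$$

It remains to handle large $G$. Let $\tau=c/2C$. Choose $\Gamma$ larger than $\tau$ and larger than the maximum of $G$ on the unit ball. For an integer $k$, put

$$R=(1-G/\Gamma)^k,\qquad R'=(1-R)/G.$$

Both are plain and strictly positive on the ball, where $1/\Gamma\le R'\le k/\Gamma$.

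Let $\Phi_J$ be $\Phi$ with $K_J$ in place of $K$. It is plain, and $\Phi\succeq\Phi_J-\eta$, where $\eta=\|K-K_J\|$. Since $\Phi=R\Phi+GR'\Phi$, inequality (14) gives

$$\Phi\succeq cR\bar v^2+G\cdot\big[R(c-CG)+R'(\Phi_J-\eta)\big].\tag{15}$$

Evaluate the bracket on an ordinary function $f:\mathbb S\to[-1,1]$, using $\Phi_J-\eta\ge\Phi-2\eta$. These functions form a weakly compact set, on which $\Phi$ and $G$ are continuous. So by Theorem 4.3, $\Phi\ge0$ always, and $\Phi\ge\gamma_0>0$ whenever $G\ge\tau$. There are two cases:

- If $G\ge\tau$ and $2\eta<\gamma_0$, the bracket is at least $(\gamma_0-2\eta)/\Gamma-C\Gamma(1-\tau/\Gamma)^k$.
- If $G\le\tau$, the bracket is at least $\frac c2(1-\tau/\Gamma)^k-2\eta k/\Gamma$.

Choosing first $k$ and then $J$ large makes both bounds positive. By Lemma 5.3 the bracket is $\succeq0$, and $G$ is a multiplier. Since $R$ is bounded below on the ball, (15) yields $\Phi\succeq c'\bar v^2$ for some $c'>0$.

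Taking $w=1$, we get $L(\Phi)\ge c'Z-o(Z)$. As $Z\ge0$, this is nonnegative once $d$ is large enough. ∎

### 6.5 The special angles

Here we follow the rotation argument of Kindler and O'Donnell [12]. The only new point is that products of two constraints suffice.

*Proof of Theorem 6.1 for $\rho=\cos(\pi/m)$.* Let $\tilde f(x)=(f(x)-f(-x))/2$. Then $1-\tilde f(x)^2$ is an average of two constraints plus a square. Consider the identity

$$1+xy+yz+zx=\tfrac14(1+z)^2(1+x)(1+y)+\tfrac14(1-z)^2(1-x)(1-y)+\tfrac12(1-z^2)(1+xy).$$

Expand $1\pm x$ and $1\pm y$ by (1), and use $1+xy=\frac12(x+y)^2+\frac12(1-x^2)+\frac12(1-y^2)$. This shows that every admissible $L$ of degree 6 satisfies the triangle inequalities for $\tilde f$.

Take points $x_0,\dots,x_m=-x_0$ spaced $\pi/m$ apart on a random great circle. Sum the inequalities

$$\tilde f(x_0)\tilde f(x_i)+\tilde f(x_i)\tilde f(x_{i+1})-\tilde f(x_0)\tilde f(x_{i+1})\le1$$

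over $1\le i\le m-2$. The result is $\sum_{i=0}^{m-1}L(\tilde f(x_i)\tilde f(x_{i+1}))\le m-2$. Averaging over the circle gives $L\langle f,Kf\rangle\le1-2/m=\frac2\pi\arcsin\rho$. ∎

## 7 An SOS proof of the Majority Is Stablest Theorem

**Theorem 7.1.** *(Fixed-degree SOS proof of Majority Is Stablest.) For every $\rho\in(0,1)$ there is a $d^*$ with the following property. For every $\delta>0$ there are $k$ and $C$ such that, for all $N$,*

$$A_N\quad\vdash_{d^*}\quad\mathbf{Stab}_{-\rho}[f]\ge-\tfrac2\pi\arcsin\rho-\delta-C\sum_{i=1}^N\mathbf{Inf}_i^{\le k}[f]^2.$$

*If $\rho=\cos(\pi/m)$ with $m\ge3$, one may take $d^*=28$.*

*Proof.* Take $n,d$ from Theorem 6.1 and let $d^*=4(d+1)$. Suppose the claim fails for some $\delta$. Apply Fact 2.2 with $k=C=\nu$ to get pseudo-expectations with

$$\tilde{\mathbf E}_\nu\mathbf{Stab}_{-\rho}[f]+\nu\,\tilde{\mathbf E}_\nu\sum_i\mathbf{Inf}_i^{\le\nu}[f]^2\le-\tfrac2\pi\arcsin\rho-\delta.$$

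The first term is at least $-1$, so the influence sum has pseudo-expectation at most $1/\nu$. Pass to a subsequence on which every $\tilde{\mathbf E}_\nu\|f^{=k}\|^2$ converges, say to $W_k\in[0,1]$. Then

$$\sum_{k\text{ odd}}\rho^kW_k\ge-\sum_k(-\rho)^kW_k\ge\tfrac2\pi\arcsin\rho+\delta.$$

On the other hand, Theorems 3.1 and 6.1 give, for every $\lambda<1$,

$$\sum_{k\text{ odd}}\lambda^{2k}\rho^kW_k=L\langle f,Kf\rangle\le\tfrac2\pi\arcsin\rho.$$

Letting $\lambda\to1$ gives a contradiction. ∎

## 8 Analysis of the KV Max-Cut instances

We follow the composition argument of [18, Section 8]. A Unique-Games instance $\mathcal G$ is a regular weighted graph with a permutation of $[N]$ on each edge. Write $(v,\pi)\sim u$ for a random edge at $u$. For indeterminates $X_{u,i}$, put

$$\bar X_{u,i}=\mathop{\mathbf E}_{(v,\pi)\sim u}X_{v,\pi(i)},\qquad\mathrm{val}(X)=\mathop{\mathbf E}_u\sum_iX_{u,i}\bar X_{u,i}.$$

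A *refutation of fractional value $\epsilon$* is an SOS refutation of the system $\{X_{u,i}\ge0,\ \sum_iX_{u,i}\le1,\ \mathrm{val}(X)\ge\epsilon\}$.

**Theorem 8.1.** *([2, Theorem 6.6], as stated in [18, Theorem 8.2].) The KV Unique-Games instance with label size $N$ and parameter $\eta\in(0,1)$ has a degree-4 refutation of fractional value $N^{-\Omega(\eta)}$.*

The reduction of [9] with parameter $-\rho$ turns $\mathcal G$ into a Max-Cut instance. Its cuts are collections of functions $f_v:\{-1,1\}^N\to\{-1,1\}$, and the value of a cut is

$$\mathrm{cut}(f)=\tfrac12-\tfrac12\mathop{\mathbf E}_u\mathbf{Stab}_{-\rho}[g_u],\qquad g_u(x)=\mathop{\mathbf E}_{(v,\pi)\sim u}f_v(x\circ\pi).$$

Applied to the instances of Theorem 8.1, it yields the KV Max-Cut instances. For fixed $\eta$, their optimum is $\arccos(-\rho)/\pi\pm o_N(1)$; see [11] and [18, Section 8].

**Theorem 8.2.** *Let $\rho$ and $d^*$ be as in Theorem 7.1. For every $\delta>0$ there is an $\epsilon_0>0$ such that the following holds. If $\mathcal G$ has a degree-$d_0$ refutation of fractional value $\epsilon\le\epsilon_0$, then*

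$$\{f_v(x)^2=1:\forall v,x\}\cup\{\mathrm{cut}(f)\ge\arccos(-\rho)/\pi+\delta\}\quad\vdash_{d^*+2d_0}\quad-1\ge0.$$

*Proof.* Modulo the equations, each $1-g_u(x)^2$ is an SOS of degree 2. So we may substitute $g_u$ into Theorem 7.1. Since $\arccos(-\rho)/\pi=\frac12+\frac1\pi\arcsin\rho$, the hypotheses prove in degree $d^*$ that

$$I:=\mathop{\mathbf E}_u\sum_i\mathbf{Inf}_i^{\le k}[g_u]^2\ge\delta/C.$$

Put $X_{v,i}=\mathbf{Inf}_i^{\le k}[f_v]/k$. This is an SOS, and by Parseval $1-\sum_iX_{v,i}$ is an SOS modulo the equations. The same then holds for $X'=(X+\bar X)/2$.

By convexity, $k\bar X_{u,i}-\mathbf{Inf}_i^{\le k}[g_u]$ is an SOS. Hence so is $k^2\mathbf E_u\sum_i\bar X_{u,i}^2-I$. Expanding $\mathrm{val}(X')$ gives $\frac14\mathbf E_u\sum_i\bar X_{u,i}^2$ plus products of SOS polynomials. We have therefore derived $\mathrm{val}(X')\ge\epsilon_0:=\delta/(4k^2C)$ in degree $d^*$.

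Substitute $X'$ into the refutation for $\mathcal G$, and replace each of its hypotheses by the derivation just given. The degree is at most $d^*+2d_0$. ∎

Together with Theorem 8.1, this gives the main result.

**Corollary 8.3.** *Fix $\rho\in(0,1)$ and let $d=d^*+8$. For all $\eta\in(0,1)$, $\delta>0$, and sufficiently large $N$, degree-$d$ SOS certifies that the KV Max-Cut instance has value at most $\arccos(-\rho)/\pi+\delta$. Thus the degree-$d$ relaxation is within a factor $1-o_N(1)$ of the optimum. For $\rho=\cos(\pi/m)$ with $m\ge3$, one may take $d=36$.*

## A Hemispheres are the only maximizers

Here we prove Theorem 4.3, using the following result of Mossel and Neeman [15].

**Theorem A.1.** *For each $\rho\in(0,1)$ there are $C,c>0$ such that the following holds in every dimension. Suppose $f:\mathbb R^n\to[-1,1]$ has Gaussian mean zero, and its Gaussian noise stability at $\rho$ is at least $\frac2\pi\arcsin\rho-\delta$. Then $f$ is within $C\delta^c$ in $L^1$ of the $\pm1$-indicator of a halfspace.*

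*Proof of Theorem 4.3.* Suppose that for arbitrarily large $n$ some non-hemisphere $f$ has $\Phi(f)\le0$. Replacing $f$ by its odd part preserves both properties. Below, $o(1)$ refers to $n\to\infty$, and $O(\cdot)$ is uniform in $n$ and $\kappa$.

The Gaussian noise stability of $f(x/|x|)$ is $\mathbf E_s\langle f,\mathrm T_sf\rangle$, where $s$ is the cosine of the angle between two $\rho$-correlated Gaussians. Since $s\to\rho$ in probability, Fact 4.1 shows that this is $\langle f,Kf\rangle+o(1)$. By Theorem A.1, $f$ is $o(1)$-close to a hemisphere.

Let $a$ be the direction of the linear part of $f$, and put $h=h_a$ and $e=f-h$. Then $\|e\|_1=o(1)$, and $e$ is orthogonal to $a'\cdot x$ for every $a'\perp a$.

Fix a small $\kappa$. Split $e=e_{\rm nar}+e_{\rm mid}+e_{\rm out}$ as in Section 6.3, and let $e_{\rm in}=e_{\rm nar}+e_{\rm mid}$. Put

$$Y_{\rm in}=\int_{-\kappa}^\kappa|t|\,\|e_t\|_1\,dt,\qquad Y_{\rm out}=\mathbf E[\min(|t|,1)\,|e_{\rm out}|],\qquad Y=Y_{\rm in}+Y_{\rm out}>0.$$

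We have $\Phi(f)=2\langle Kh,-e\rangle-\langle e,Ke\rangle$. Since $-eh=|e|$, Fact 4.2(b) gives

$$2\langle Kh,-e\rangle\ge(4\rho\varphi_0-O(\kappa))Y_{\rm in}+cY_{\rm out}.\tag{16}$$

*The outer part.* A degree-$j$ spherical harmonic $q$ satisfies $\|q\|_4\le3^{j/2}\|q\|_2$, by Gaussian hypercontractivity applied to its homogeneous extension. By duality and Fact 4.1, for every $J$,

$$\|Ke_{\rm out}\|_2^2\le O(J^{-20})\|e_{\rm out}\|_1+C_J\|e_{\rm out}\|_1^{3/2}.$$

Since $\|e_{\rm out}\|_1$ is both $o(1)$ and at most $Y/\kappa$, we get $\|Ke_{\rm out}\|_2^2=o(Y)$. Also $\|e_{\rm mid}+e_{\rm out}\|_2^2=O(Y/\kappa^2)$. By Fact 4.2(c), $|\langle Ke_{\rm nar},e_{\rm out}\rangle|\le O(\kappa^2)\|e_{\rm out}\|_1=O(\kappa Y)$. Therefore

$$\langle e,Ke\rangle=\langle e_{\rm in},Ke_{\rm in}\rangle+(O(\kappa)+o(1))Y.\tag{17}$$

*The inner part.* Let $B=\int_{-\kappa}^\kappa e_t\,dt$. On each meridian $|e|\le2$, and $e$ has the sign of $-t$. This gives $B(\omega)^2\le4\int_{-\kappa}^\kappa|t||e|\,dt$, and hence $\|B\|_2^2\le4Y_{\rm in}$. By Cauchy–Schwarz, $\int_{-\kappa}^\kappa|t|\|e_t\|_2\,dt=O(\kappa\sqrt Y)$.

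Write $A_j(t,t')$ as $A_j(0,0)$, plus a function of $t$ that is $O(|t|)$, plus a function of $t'$ that is $O(|t'|)$, plus a remainder that is $O(|tt'|)$. Fact 4.2(a) then gives

$$\langle e_{\rm in},Ke_{\rm in}\rangle=\varphi_0\langle B,K'B\rangle+O(\kappa Y).$$

For a unit vector $a'\perp a$, the relation $\langle e,\sqrt n\,a'\cdot x\rangle=0$ gives

$$\varphi(0)\langle B,\sqrt n\,a'\cdot\omega\rangle=O(\kappa\sqrt Y)+O(\|Ke_{\rm out}\|_2).$$

So $\|\Pi_1B\|_2^2=(O(\kappa^2)+o(1))Y$. By Fact 4.2(d),

$$\langle e_{\rm in},Ke_{\rm in}\rangle\le4\varphi_0(\rho-\gamma)Y_{\rm in}+(O(\kappa)+o(1))Y.$$

Combining this with (16) and (17),

$$\Phi(f)\ge4\varphi_0\gamma Y_{\rm in}+cY_{\rm out}-(O(\kappa)+o(1))Y.$$

Since $\varphi_0$ tends to a positive limit, the right side is positive for small $\kappa$ and large $n$. This is a contradiction. ∎
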